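# Reflection, negative Separation and Skolem functions for intuitionistic Kripke–Platek set theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cook and Rathjen bounded the $\Sigma$-sentences provable in intuitionistic Kripke–Platek set theory, and in its versions with exponentiation and power set, by the Bachmann–Howard ordinal. They asked whether $\Sigma$-Reflection is conservative for $\Sigma$-formulae with free variables, and they raised the prospect of treating negative Separation. We answer the question affirmatively for all three theories. We also show that Strong Collection, together with Separation for all formulae without a strictly positive unbounded existential quantifier, is conservative over $\mathbf{IKP}(\mathcal P)$ for $\Sigma$-formulae. Each of these extensions has definable Skolem functions for arbitrary formulae, and the Bachmann–Howard bound holds for witnesses of arbitrary existential theorems. Over $\mathbf{IKP}(\mathcal P)$, both conclusions fail if $\Sigma_1$-Separation is added or if the two extensions are combined.

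## 1 Introduction

Jäger's analysis of Kripke–Platek set theory [Jä] locates its $\Sigma$-theorems below the Bachmann–Howard ordinal $\mathrm{BH}=\psi_\Omega(\varepsilon_{\Omega+1})$. Rathjen [R14] obtained a version with power set. Cook and Rathjen [CR] then treated the intuitionistic theories $\mathbf{IKP}$, $\mathbf{IKP}(\mathcal P)$ and $\mathbf{IKP}(\mathcal E)$. They showed that provable $\Sigma$-sentences hold below level $\mathrm{BH}$ of the appropriate hierarchy (Theorems 2.35, 3.27, 4.27), and that $\Sigma$-Reflection is conservative for such sentences (Theorems 2.37, 3.29, 4.29).

Their Remark 4.30 asks whether conservativity extends to formulae with free variables. Their §1.3 proposes theories with negative Separation as a further target. For the classical theories, parameters were handled in [CR2]. Here we deal with both intuitionistic problems.

### 1.1 Collection and definable witnesses

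A theory $U$ has *definable Skolem functions* if, whenever $U\vdash\exists y\,A(\bar x,y)$, there is a function $F$, definable and provably total in $U$, with $U\vdash A(\bar x,F(\bar x))$. The case without $\bar x$ is the *existence property*.

The existence property fails for $\mathbf{IZF}$ [FS] and for $\mathbf{CZF}$ [Sw]. Rathjen [R12] showed that the variants $\mathbf{CZF}^-$, $\mathbf{CZF}_{\mathcal E}$ and $\mathbf{CZF}_{\mathcal P}$ have definable inhabited *sets* of witnesses. In [R23] he proved the existence property for $\mathbf{CZF}_{\mathcal E}$ and $\mathbf{CZF}_{\mathcal P}$ by ordinal analysis. These theories have only bounded Separation. We go beyond them by allowing parameters, and by adding either unbounded Separation axioms or $\Sigma$-Reflection.

### 1.2 The theories

Throughout, $T$ is one of $\mathbf{IKP}$, $\mathbf{IKP}(\mathcal E)$, $\mathbf{IKP}(\mathcal P)$. We use a definitional extension, as in [CR, Remark 1.4]. The language $\mathcal L$ has $=,\in,\bot$, the symbols $\emptyset,\omega,\{a,b\},\bigcup a$, and in the last two cases $\mathcal E(a,b)$ or $\mathcal P(a)$. Its terms are called *set terms*.

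The quantifiers $\forall x\in s$ and $\exists x\in s$, for set terms $s$, are the usual abbreviations and are called *bounded*. The letter $\varphi$ always denotes a bounded formula of $\mathcal L$, and $\neg A$ is $A\to\bot$.

The axioms of $T$ are Set Induction, bounded Separation, bounded Collection and the *basic axioms*. The basic axioms are bounded formulae. They are the equality axioms, Extensionality and, as far as they belong to $\mathcal L$,
$$\begin{gathered}\neg\, x\in\emptyset,\qquad x\in\{a,b\}\leftrightarrow x=a\vee x=b,\qquad x\in\textstyle\bigcup a\leftrightarrow\exists y\in a\ x\in y,\\ x\in\omega\leftrightarrow x=\emptyset\vee\exists y\in\omega\ x=y\cup\{y\},\\ x\in\mathcal E(a,b)\leftrightarrow\mathrm{fun}(x,a,b),\qquad x\in\mathcal P(a)\leftrightarrow x\subseteq a.\end{gathered}$$

**Definition 1.1.** The classes $\Sigma$, $\Pi$ and $\mathcal H$ contain the atomic formulae and $\bot$, and are closed under $\wedge$, $\vee$ and bounded quantifiers. In addition:

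- $\Sigma$ is closed under $\exists$, and contains $B\to A$ for $B\in\Pi$ and $A\in\Sigma$.
- $\Pi$ is closed under $\forall$, and contains $A\to B$ for $A\in\Sigma$ and $B\in\Pi$.
- $\mathcal H$ is closed under $\forall$, and contains $A\to H$ for $H\in\mathcal H$ and *arbitrary* $A$.

Thus $\mathcal H$ contains all negated formulae and all $\Pi$-formulae. We write $A^z$ for $A$ with its unbounded quantifiers restricted to $z$. We use *persistence* freely: if $z\subseteq z'$, then $A^z\to A^{z'}$ and $A^z\to A$ for $A\in\Sigma$, while $B^{z'}\to B^z$ and $B\to B^z$ for $B\in\Pi$.

A $\Sigma$-formula is *strict* if all its implications are bounded. We use the standard facts that $T$ proves Strong Collection, Replacement and recursion for strict $\Sigma$-formulae, and that symbols for provably total strict $\Sigma$ functions may be used in bounded formulae [AR]. A *provably total function of $T$* means such a function.

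**Definition 1.2.** *Collection* is the scheme $\forall x\in a\,\exists y\,A\to\exists b\,\forall x\in a\,\exists y\in b\,A$ for all $A$. *Strong Collection* also requires $\forall y\in b\,\exists x\in a\,A$. We write $T^+$ for $T$ plus Strong Collection. The three theories $T^+$ are $\mathbf{CZF}^-$, $\mathbf{CZF}_{\mathcal E}$ and $\mathbf{CZF}_{\mathcal P}$.

*Negative Separation* is Separation for all formulae $\neg A$. *$\mathcal H$-Separation* is Separation for all of $\mathcal H$.

*$\Sigma$-Reflection* is the scheme $A\to\exists z\,A^z$ for $A\in\Sigma$. The *reflection theories over $T$* are $T+\Sigma$-Reflection, its extension by Collection and, when $T=\mathbf{IKP}(\mathcal P)$, its extension by Strong Collection.

### 1.3 Outline of the paper

**Theorem A.** *If a reflection theory over $T$ proves a $\Sigma$-formula $A(\bar x)$, then $T\vdash\exists z\,A^z(\bar x)$, and hence $T\vdash A(\bar x)$.*

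Put $V(a)=\bigcup_{b\in a}\mathcal P(V(b))$. Classically this is $V_{\mathrm{rk}(a)}$.

**Theorem B.** *If $\mathbf{CZF}_{\mathcal P}+\mathcal H$-Separation proves a $\Sigma$-formula $A(\bar x)$, then there is a provably total function $G$ of $\mathbf{IKP}$ with*
$$\mathbf{IKP}(\mathcal P)\vdash A^{V(G(\bar x))}(\bar x).$$
*In particular $\mathbf{IKP}(\mathcal P)\vdash A(\bar x)$. If $A$ is a sentence, then $A^{V_\alpha}$ holds for some $\alpha<\mathrm{BH}$.*

**Theorem C.** *Let $U$ be $T$, $T^+$, the extension of $T^+$ by negative Separation or by $\mathcal H$-Separation, or a reflection theory over $T$. Suppose $U\vdash\exists y\,A(\bar x,y)$, with $A$ arbitrary.*

1. *There is a definable function $F$ with $U\vdash A(\bar x,F(\bar x))$. If $U$ has only bounded Separation axioms, $F$ is a provably total function of $T$.*
2. *There is a provably total function $G$ of $\mathbf{IKP}$ with $\mathrm{rk}\,F(\bar x)\le\mathrm{rk}\,G(\bar x)$ for all $\bar x$. If $\bar x$ is empty, the witness lies in $V_\alpha$ for some $\alpha<\mathrm{BH}$.*

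The next theorem shows that these results stop at the right place. *$\Sigma_1$-Separation* is Separation for formulae $\exists y\,\varphi$, the simplest formulae outside $\mathcal H$.

**Theorem D.**

1. *No theory between $\mathbf{IKP}+\Sigma_1$-Separation and $\mathbf{IZF}$ has definable Skolem functions. If such a theory proves Powerset, it lacks the existence property.*
2. *$\mathbf{IKP}(\mathcal P)+\Sigma_1$-Separation proves a $\Sigma$-sentence $A$ such that $A^{V_\alpha}$ fails for every countable $\alpha$.*
3. *$\mathbf{IKP}(\mathcal P)+\Sigma$-Reflection $+\ \mathcal H$-Separation proves $\Sigma_1$-Separation and is contained in $\mathbf{IZF}$. Hence 1 and 2 apply to it.*

From ordinal analysis we import only the following result.

**Fact 1.3** ([CR, Theorem 2.35]). *Every $\Sigma$-sentence provable in $\mathbf{IKP}$ holds in $L_\alpha$ for some $\alpha<\mathrm{BH}$.*

Section 2 proves Theorem C except for the reflection theories. It combines set functionals of finite type (Burr [Bu]), realizability with sets of witnesses and truth (Rathjen [R12]), a slash in the style of Myhill [My], and majorizability (Howard [Ho]). The key step is to let the realizers supply the definable sets that the slash needs for Collection.

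Section 3 proves Theorem B by a bounded realizability in the spirit of [FN]; compare also [Fe]. The interpretation is carried out inside a set, which makes realizability a bounded notion.

Section 4 proves Theorem A and completes Theorem C. It adapts forcing with universal formulae, due to Coquand and Hofmann [CH] and used for set theory by Avigad [Av].

Section 5 proves Theorem D. Its first part sharpens the theorem of Friedman and Ščedrov [FS], using a counterexample of the same shape as theirs.

## 2 The case of Collection

This section assigns to each derivation a term which both realizes and slashes its conclusion. The construction is set up so that Section 4 can reuse it.

### 2.1 A calculus of set functionals

*Types* are generated from $0$ by $\sigma\times\tau$, $\sigma\to\tau$ and $\sigma^*$. Here $0$ is the type of sets, and $\sigma^*$ is the type of sets of objects of type $\sigma$. We identify $0^*$ with $0$.

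*Terms* are built by application from typed variables and constants. The *pure* constants are $\omega$ and, at all suitable types, the combinators $\mathsf K,\mathsf S$, pairing, the projections $e_0,e_1$, the empty set, singleton, binary union, and
$$\mathsf{Un}:\sigma^*\to(\sigma\to\tau^*)\to\tau^*,\qquad \mathsf R:(0\to(0\times\sigma)^*\to\sigma)\to0\to\sigma .$$
The other constants are $\mathcal E$ or $\mathcal P$, if present in $\mathcal L$, and
$$\chi_H(\bar x)=\{w\in\{\emptyset\}\mid H(\bar x)\}$$
for finitely many formulae $H$ for which Separation is available. This finite list is determined by the derivation under consideration. We treat the $\chi_H$ as function symbols. Bounded Separation and Collection extend to them, by Strong Collection if some $H$ is unbounded.

We interpret terms by set recursion. A constant of positive arity, together with an incomplete list of arguments, is coded by its number and that list. Applying the code to another argument extends the list. When the list becomes complete, we use the rules
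$$\mathsf Kab\simeq a,\quad \mathsf Sabc\simeq(ac)(bc),\quad \mathsf{Un}\,Xf\simeq\bigcup_{x\in X}fx,\quad \mathsf Rfa\simeq fa\{\langle z,\mathsf Rfz\rangle\mid z\in a\}.$$
The remaining constants act as the corresponding set operations.

Each rule has a set of premises. For example, those for $\mathsf{Un}$ are $fx\simeq g(x)$ for $x\in X$, where $g$ is a function on $X$. Formally, $ab\simeq v$ says that some $\langle a,b,v,r\rangle$ belongs to a set $W$ with the following property: each $\langle a',b',v',r'\rangle\in W$ is the conclusion of a rule whose premises occur in $W$ with last components in $r'$.

This is a strict $\Sigma$ relation. It is closed under the rules, since we can collect the sets $W$ for the premises and take their union. It is single-valued by Set Induction on $r$.

Define classes $|\sigma|$ as follows. $|0|$ is the universe, $|\sigma\times\tau|=|\sigma|\times|\tau|$, and $|\sigma^*|$ consists of the subsets of $|\sigma|$. Finally, $e\in|\sigma\to\tau|$ if $ed$ is defined and lies in $|\tau|$ for every $d\in|\sigma|$. Variables of type $\sigma$ range over $|\sigma|$.

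**Lemma 2.1.** *Every term of type $\sigma$ provably denotes an element of $|\sigma|$. For pure terms, $\mathbf{IKP}$ proves this. If all the $H$ are bounded, $T$ proves it.*

*Proof.* It suffices to check the constants. For $\mathsf{Un}$ use strict $\Sigma$-Replacement. For $\mathsf R$ use the same principle and Set Induction on $a$. The others are immediate. ∎

Abstraction $\lambda x.t$ is defined from $\mathsf K$ and $\mathsf S$, with $\lambda x.t=\mathsf Kt$ when $x$ is absent from $t$. It then commutes with substitution. We write $\bigcup_{x\in X}t$ for $\mathsf{Un}\,X(\lambda x.t)$, and $\{t\mid H\}$ for $\bigcup_{w\in\chi_H}\{t\}$.

The *join* $\bigsqcup_{x\in X}t$ is $\bigcup_{x\in X}t$ at the types $\sigma^*$. It is defined componentwise at products, and as $\lambda d.\bigsqcup_{x\in X}td$ at function types.

### 2.2 Realizability and glued sets

We interpret a theory $S$ in a theory $U$, in one of two settings.

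**Setting I.** $S=U$ is $T$, $T^+$, or $T^+$ with negative Separation or $\mathcal H$-Separation. The notation $[A]$ stands for $A$.

**Setting II.** $U$ is any extension of $T$ in $\mathcal L$, and $[A]$ stands for $\top$. The theory $S=T^\Box_U$ has a new atomic formula $\Box A$ for each $\mathcal L$-formula $A$. It has the free variables of $A$, and substitution commutes with $\Box$. The axioms are those of $T^+$, with Set Induction and Strong Collection extended to the new language, together with
$$\Box A_1\wedge\dots\wedge\Box A_n\to\Box B\quad\text{whenever }U\vdash A_1\wedge\dots\wedge A_n\to B\quad(n\ge0),$$
$$\varphi\to\Box\varphi,\qquad(\varphi\to\Box A)\to\Box(\varphi\to A),\qquad\forall x\,\Box A\to\Box\forall x\,A .$$

**Definition 2.2.** Each formula $A$ of $S$ has a type $\tau_A$ and an $\mathcal L$-formula $e\Vdash A$, where $e$ has type $\tau_A$:
$$\begin{array}{lll}
A&\tau_A&e\Vdash A\\\hline
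\text{atomic in }\mathcal L,\ \bot&0&A\\
\Box B&0&B\\
B\wedge C&\tau_B\times\tau_C&e_0\Vdash B\ \wedge\ e_1\Vdash C\\
B\vee C&\tau_B^*\times\tau_C^*&(e_0\text{ or }e_1\text{ is inhabited})\wedge\forall d\in e_0\,(d\Vdash B)\wedge\forall d\in e_1\,(d\Vdash C)\\
B\to C&\tau_B\to\tau_C&[B\to C]\wedge\forall d\,(d\Vdash B\to ed\Vdash C)\\
\forall x\,B&0\to\tau_B&\forall x\ ex\Vdash B(x)\\
\exists x\,B&(0\times\tau_B)^*&e\text{ is inhabited}\ \wedge\ \forall p\in e\ \,p_1\Vdash B(p_0)
\end{array}$$

In Setting I, induction on $A$ shows that $U$ proves $(e\Vdash A)\to A$.

Fix variables $\bar c$ of type $0$, and call a term *closed* if its free variables are among $\bar c$. In this section $\vdash$ means provability in $U$. We identify closed terms that are provably equal.

**Definition 2.3.** The *glued sets* form the least class containing every pair $a=(a^-,a^+)$ such that $a^-$ is a closed term of type $0$, $a^+$ is a set of glued sets, and $\vdash b^-\in a^-$ for all $b\in a^+$.

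The symbols of $\mathcal L$ act on glued sets. On first components they act syntactically. The second components are
$$\emptyset^+=\emptyset,\qquad\{a,b\}^+=\{a,b\},\qquad(\textstyle\bigcup a)^+=\bigcup_{b\in a^+}b^+,$$
$$\mathcal P(a)^+=\{b\mid b^+\subseteq a^+\text{ and }\vdash b^-\subseteq a^-\}.$$
The set $\omega^+$ consists of the glued sets obtained from $\emptyset$ by finitely many applications of $a\mapsto a\cup\{a\}$. We define $\mathcal E(a,b)^+$ after Lemma 2.6.

For a sentence $A$ with glued parameters, $A^-$ results from replacing each parameter $a$ by $a^-$.

**Definition 2.4.** A closed term $e$ *slashes* $A$, written $e\mid A$, if $\vdash e\Vdash A^-$ and the relevant condition below holds. Here $d$ ranges over closed terms and $b$ over glued sets.

- For $s\in t$: the value of $s$ belongs to $t^+$. For $s=t$: the two values coincide.
- For $\bot$: the condition never holds. For $\Box B$: there is no further condition.
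- For $B\wedge C$: $e_0\mid B$ and $e_1\mid C$.
- For $B\vee C$: for some $d$, either $\vdash d\in e_0$ and $d\mid B$, or $\vdash d\in e_1$ and $d\mid C$.
- For $B\to C$: $d\mid B$ implies $ed\mid C$.
- For $\forall x\,B$: $eb^-\mid B(b)$ for all $b$.
- For $\exists x\,B$: for some $b$ and $d$, $\vdash\langle b^-,d\rangle\in e$ and $d\mid B(b)$.

This relation respects provable equality of terms. It can be defined in Morse–Kelley set theory. For any one derivation only finitely many formulae matter, and ZFC suffices.

A term $t(\bar x)$ *validates* $A(\bar x)$ if $\vdash t\Vdash A$ and $t(\bar a^-)\mid A(\bar a)$ for all glued $\bar a$.

**Lemma 2.5 (Merging).**

1. *$U$ proves: if $X$ is inhabited and $t(x)\Vdash A$ for all $x\in X$, then $\bigsqcup_{x\in X}t\Vdash A$.*
2. *If $\vdash\forall x\in X\ t(x)\Vdash A^-$, and $\vdash d\in X$ and $t(d)\mid A$ for some closed $d$, then $\bigsqcup_{x\in X}t\mid A$.*

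*Proof.* Use induction on $A$. For atomic formulae the realizer is irrelevant. For $\vee$ and $\exists$ the join is a union of sets of correct witnesses, and it provably contains any witness provably supplied by $t(d)$. For $\wedge$, $\to$ and $\forall$, apply the induction hypothesis after projecting or applying to an argument. The conjunct $[B\to C]$ holds because $X$ is inhabited. ∎

The *tame* formulae are generated as follows. The atomic $\mathcal L$-formulae and $\bot$ are tame. Tame formulae are closed under $\wedge$ and $\forall$. They are closed under $\vee$ and bounded $\exists$ when $S$ has the Separation axioms for the constituents. If $H$ is tame then so is $A\to H$, where in Setting II we require $A$ to be a bounded $\mathcal L$-formula. Every formula for which $S$ has a Separation axiom is tame.

For tame $H$ define a term $k_H$ in the free variables of $H$. It is $\emptyset$ for atomic $H$ and $\bot$, and
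$$k_{H\wedge K}=\langle k_H,k_K\rangle,\qquad k_{A\to H}=\lambda d.k_H,\qquad k_{\forall xH}=\lambda x.k_H,$$
$$k_{H\vee K}=\langle\{k_H\mid H\},\{k_K\mid K\}\rangle,\qquad k_{\exists x\in s\,H}=\bigcup_{x\in s}\{\langle x,\langle\emptyset,k_H\rangle\rangle\mid H\}.$$

**Lemma 2.6 (Tame formulae).** *Let $H$ be tame.*

1. *$U$ proves $(e\Vdash H)\to H$ and $H\to(k_H\Vdash H)$.*
2. *If some term slashes $H(\bar a)$, then $k_H(\bar a^-)$ does.*

*Proof.* Use induction on $H$. In part 1 only implication needs comment. A realized antecedent is true: in Setting I this holds for all formulae, and in Setting II it holds by the induction hypothesis. This gives the second claim. The first claim holds by the conjunct $[A\to H]$ in Setting I. In Setting II it holds because a true antecedent is realized.

In part 2, part 1 gives $\vdash k_H\Vdash H^-$, and the remaining condition follows from the induction hypothesis. For example, suppose $b$ witnesses that $\exists x\in s\,H$ is slashed. Then $b\in s^+$ and $k_H(b^-)\mid H(b)$. So $\langle b^-,\langle\emptyset,k_H(b^-)\rangle\rangle$ provably belongs to $k_{\exists x\in s\,H}$, as required. ∎

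Call a tame sentence *slashed* if some term slashes it. The lemma yields the usual slash clauses. The connectives $\wedge,\vee$ are read literally, and $\exists x\in s$ ranges over $s^+$. An implication between tame sentences is slashed iff it is provable and preserves being slashed. A universal sentence is slashed iff it is provable and all its instances are slashed.

Now let $\mathcal E(a,b)^+$ consist of the glued $f$ for which $\mathrm{fun}(f,a,b)$ is slashed. This is not circular, since that formula does not contain $\mathcal E$. It defines a set, since $f^+$ must consist of glued ordered pairs of elements of $a^+$ and $b^+$.

### 2.3 Validating the axioms

**Lemma 2.7 (Basic axioms, Separation, $\Box$).** *These axioms of $S$ are validated.*

*Proof.* The basic axioms are tame and provable, so we only need to check that they are slashed. For the equality axioms this is clear. If $a\subseteq b$ and $b\subseteq a$ are slashed, then $a^+=b^+$ and $\vdash a^-=b^-$, so $a=b$. The defining axioms are slashed by the choice of second components.

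For Separation, let $K(b)$ be the tame formula $\forall x(x\in b\leftrightarrow x\in a\wedge H(x))$. Put $s=\bigcup_{x\in a}\{x\mid H(x)\}$. Then $\{\langle s,k_K(s)\rangle\}$ realizes $\exists b\,K(b)$. It also slashes it, with the glued witness
$$b=\big(s,\ \{x\in a^+\mid H(x)\text{ is slashed}\}\big).$$

The $\Box$-axioms are realized by $\lambda d.\emptyset$, or by $\emptyset$ when $n=0$. This follows from Lemma 2.6(1) and the meaning of $e\Vdash\Box B$. They are also slashed, since slashing a conclusion $\Box B$ requires only provability. ∎

**Lemma 2.8 (Set Induction).** *Set Induction is validated.*

*Proof.* Suppose $e\Vdash\forall x(\forall y\in x\,A(y)\to A(x))$. Put
$$Y[y]=\bigcup_{p\in Y}\{p\mid p_0=y\},\qquad h(Y)=\lambda y\lambda d.\bigsqcup_{p\in Y[y]}p_1,\qquad g=\mathsf R(\lambda x\lambda Y.\,e\,x\,h(Y)).$$
Then $gx=e\,x\,h(Y_x)$, where $Y_x=\{\langle z,gz\rangle\mid z\in x\}$.

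Argue in $U$ by Set Induction. If $gz\Vdash A(z)$ for all $z\in x$, then $h(Y_x)\Vdash\forall y\in x\,A(y)$ by Lemma 2.5(1). Hence $gx\Vdash A(x)$. So $\lambda e.g$ realizes the axiom. In Setting I the outer truth conjunct is the axiom itself, and the inner one holds because realized formulae are true.

Now suppose a closed $e$ slashes the premise. We show $ga^-\mid A(a)$ by induction on the glued set $a$. For $b\in a^+$ we have $gb^-\mid A(b)$ and $\vdash\langle b^-,gb^-\rangle\in Y_{a^-}[b^-]$. Lemma 2.5(2) gives $h(Y_{a^-})\mid\forall y\in a\,A(y)$. Hence $ga^-\mid A(a)$. ∎

**Lemma 2.9 (Collection).** *The Collection axioms of $S$ are validated.*

*Proof.* Suppose $e\Vdash\forall x\in a\,\exists y\,A(x,y)$. Put $Z_x=e\,x\,\emptyset$ and
$$s=\bigcup_{x\in a}\bigcup_{p\in Z_x}\{p_0\},\qquad u=\lambda x\lambda d.\bigcup_{p\in Z_x}\{\langle p_0,\langle\emptyset,p_1\rangle\rangle\},$$
$$v=\lambda y\lambda d.\bigcup_{x\in a}\bigcup_{p\in Z_x}\{\langle x,\langle\emptyset,p_1\rangle\rangle\mid p_0=y\}.$$
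By Definition 2.2, $u\Vdash\forall x\in a\,\exists y\in s\,A$ and $v\Vdash\forall y\in s\,\exists x\in a\,A$. So $\lambda e.\{\langle s,\langle u,v\rangle\rangle\}$ realizes Strong Collection. The truth conjuncts hold as in Lemma 2.8.

Now let $a$ be glued, and let a closed $e$ slash the premise. For each $x\in a^+$ choose a glued $b_x$ and a closed $d_x$ with
$$\vdash\langle b_x^-,d_x\rangle\in Z_{x^-}\qquad\text{and}\qquad d_x\mid A(x,b_x).$$
Every $b_x^-$ provably belongs to the single term $s$. Therefore $b=(s,\{b_x\mid x\in a^+\})$ is a glued set. The pairs $b_x,\langle\emptyset,d_x\rangle$ witness that $u\mid\forall x\in a\,\exists y\in b\,A$. The pairs $x,\langle\emptyset,d_x\rangle$ witness that $v\mid\forall y\in b\,\exists x\in a\,A$.

For bounded Collection, omit $v$. ∎

**Theorem 2.10 (Soundness).** *Every theorem of $S$ is validated by a term.*

*Proof.* Use induction on natural deduction derivations. We construct a term with one extra variable for each open assumption. It provably realizes the conclusion if these variables realize the assumptions. It slashes the conclusion when they are replaced by closed terms slashing the assumptions.

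The axioms were treated above. The rules for $\wedge,\to,\forall$ use pairing, projection, abstraction and application. In Setting I the truth conjunct for $\to$-introduction holds because realized assumptions are true and the derivation is in $U$. For $\bot$-elimination any term of the right type will do. Variables that disappear are instantiated by $\emptyset$.

For $\exists$-introduction use $\{\langle s,t\rangle\}$. For $\vee$-introduction use $\langle\{t\},\emptyset\rangle$ or $\langle\emptyset,\{t\}\rangle$.

For $\exists$-elimination with major term $t$ and minor term $u(x,y)$, use $\bigsqcup_{p\in t}u(p_0,p_1)$. For $\vee$-elimination with minor terms $u(y)$ and $v(y)$, use $\bigsqcup_{z\in X}z$, where
$$X=\bigcup_{y\in t_0}\{u(y)\}\cup\bigcup_{y\in t_1}\{v(y)\}.$$
Both are correct by Lemma 2.5. ∎

### 2.4 Skolem functions and their ranks

**Theorem 2.11.** *Suppose $S\vdash\exists y\,A(\bar x,y)$ in Setting I, or $S\vdash\exists y\,\Box A(\bar x,y)$ in Setting II. Then $U\vdash A(\bar x,F(\bar x))$ for some term $F$ of type $0$.*

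*Proof.* Apply Theorem 2.10 to the glued sets $(c_i,\emptyset)$. We obtain a glued $b$ and a closed $d$ such that $U$ proves $d\Vdash A(\bar c,b^-)$, respectively $d\Vdash\Box A(\bar c,b^-)$. In both cases $U\vdash A(\bar c,b^-)$. Take $F=b^-$. ∎

We also recover a result of [R12].

**Corollary 2.12.** *If $T^+\vdash\exists y\,\varphi(\bar x,y)$, then $T\vdash\exists y\,\varphi(\bar x,y)$.*

*Proof.* Use Theorem 2.10 in Setting II with $U=T$, and then Lemma 2.6(1). ∎

**Lemma 2.13 (Majorization).** *For every term $F(\bar x)$ of type $0$, with variables of type $0$, there is a pure term $G(\bar x)$ such that $\mathbf{ZF}\vdash\mathrm{rk}\,F(\bar x)\le\mathrm{rk}\,G(\bar x)$.*

*Proof.* Define $\le$ on each $|\sigma|$ as follows.

- At type $0$, compare ranks. At products, compare componentwise.
- At $\sigma^*$, put $X\le Y$ if $\forall x\in X\,\exists y\in Y\ x\le y$. This agrees with the clause for $0$ when $\sigma=0$.
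- At function types, put $f\le g$ if $x\le y$ implies $fx\le gy$.

Every pure constant $c$ satisfies $c\le c$. For $\mathsf R$, suppose $f\le f'$ and $a\le a'$, and use induction on $a$. Each $z\in a$ is $\le$ some $z'\in a'$. So the set of pairs $\langle z,\mathsf Rfz\rangle$ is $\le$ the set of pairs $\langle z',\mathsf Rf'z'\rangle$, and $\mathsf Rfa\le\mathsf Rf'a'$. The other pure constants are immediate. Moreover,
$$\chi_H\le\lambda\bar x.\{\emptyset\},\qquad\mathcal P\le\lambda x.\{x\},\qquad\mathcal E\le\lambda x\lambda y.\{\{\{x\cup y\}\}\}.$$
Let $G$ result from $F$ by these replacements. Application preserves $\le$, so $F(\bar x)\le G(\bar x)$.

The value of $G$ does not depend on whether the non-pure constants are available. Indeed, its pure computation terminates by Lemma 2.1 and is also a computation in the larger system. ∎

*Proof of Theorem C in Setting I.* Part 1 follows from Theorem 2.11 and Lemma 2.1. The function $G$ of Lemma 2.13 is provably total in $\mathbf{IKP}$. If it has no arguments, Fact 1.3 puts its value in some $L_\alpha$ with $\alpha<\mathrm{BH}$. The witness then has rank below $\alpha$. ∎

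## 3 The case of $\mathcal H$-Separation

This section interprets $\mathbf{CZF}_{\mathcal P}+\mathcal H$-Separation in $\mathbf{IKP}(\mathcal P)$. Realizers now carry only rank bounds, and they range over a set. All terms are pure, and we argue in $\mathbf{IKP}(\mathcal P)$.

### 3.1 A set of bounds

Write $x\preceq\alpha$ for $x\subseteq V(\alpha)$. In this section Greek letters $\alpha,\beta,\gamma$ denote arbitrary sets, used as bounds. By Set Induction, $V(\alpha)$ is transitive and $x\preceq x$. Consequently, if $y\in x\preceq\alpha$, then $y\preceq\alpha$, and also $y\preceq\gamma$ for some $\gamma\in\alpha$.

Each set term $s(\bar x)$ has a pure bound $s^\sharp(\bar\alpha)$, in the sense that $\bar x\preceq\bar\alpha$ implies $s\preceq s^\sharp$. Take $x_i^\sharp=\alpha_i$, leave $\emptyset$ and $\omega$ unchanged, and put
$$\{s,t\}^\sharp=\{s^\sharp\}\cup\{t^\sharp\},\qquad(\textstyle\bigcup s)^\sharp=s^\sharp,\qquad\mathcal P(s)^\sharp=\{s^\sharp\}.$$

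**Lemma 3.1.** *Fix finitely many pure terms. For the finitely many types involved, $\mathbf{IKP}$ has provably total functions $\bar x\mapsto N_\sigma\subseteq|\sigma|$ such that $N_0$ is transitive and contains $\bar x$, and the family $N$ is closed under the given terms.*

*Proof.* Start with $\{\bar x\}$ at type $0$ and with $\emptyset$ at the other types. At each step, add the values of the given terms at the arguments obtained so far. Also add the elements of the objects of type $0$ obtained so far.

Each step is described by a strict $\Sigma$-formula. Induction on $n$, using Lemma 2.1 and Replacement, shows that stage $n$ exists uniquely and is correctly typed. Take the union over $n\in\omega$ by Replacement. ∎

For a given derivation, only finitely many terms are used below, including application and the projections. They do not depend on $N$, so we may take $N$ closed under all of them. Put $M=V(N_0)$. Thus $x\in M$ iff $x\preceq\alpha$ for some $\alpha\in N_0$.

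### 3.2 Bounded realizability

**Definition 3.2.** For $e\in N_{\rho_A}$ define $e\triangleright A$ by:
$$\begin{array}{lll}
A&\rho_A&e\triangleright A\\\hline
\text{atomic},\ \bot&0&A\\
B\wedge C&\rho_B\times\rho_C&e_0\triangleright B\ \wedge\ e_1\triangleright C\\
B\vee C&\rho_B\times\rho_C&e_0\triangleright B\ \vee\ e_1\triangleright C\\
B\to C&\rho_B\to\rho_C&\forall d\in N_{\rho_B}\,(d\triangleright B\to ed\triangleright C)\\
\forall x\,B&0\to\rho_B&\forall\alpha\in N_0\,\forall x\preceq\alpha\ \ e\alpha\triangleright B(x)\\
\exists x\,B&0\times\rho_B&\exists x\preceq e_0\ \ e_1\triangleright B(x)
\end{array}$$

The restriction of application to $N$ and the restriction of $V$ to $N_0$ are sets. With these as parameters, **$e\triangleright A$ is a bounded formula for every $A$**.

Let $\sqsubseteq$ be inclusion at type $0$, extended componentwise and pointwise. Induction on $A$ shows that $d\triangleright A$ and $d\sqsubseteq e$ imply $e\triangleright A$, for $d,e\in N$. Every member of a family is $\sqsubseteq$ its join. Hence a join in $N$ realizes whatever is realized by one of its members in $N$.

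For $H(\bar x)\in\mathcal H$ define $l_H(\bar\alpha)$. It is $\emptyset$ for atomic $H$ and $\bot$, and
$$l_{H\wedge K}=l_{H\vee K}=\langle l_H,l_K\rangle,\qquad l_{A\to H}=\lambda d.l_H,$$
$$l_{\forall yH}=\lambda\beta.l_H(\bar\alpha,\beta),\qquad l_{\exists y\in s\,H}=\langle s^\sharp,\langle\emptyset,l_H(\bar\alpha,s^\sharp)\rangle\rangle.$$

**Lemma 3.3.** *Let $\bar x\preceq\bar\alpha\in N_0$.*

1. *If $H\in\mathcal H$ and $e\triangleright H(\bar x)$ for some $e\in N$, then $l_H(\bar\alpha)\triangleright H(\bar x)$.*
2. *If $A\in\Sigma$ and $e\triangleright A(\bar x)$, then $A^M(\bar x)$.*
3. *If $B\in\Pi$ and $B^M(\bar x)$, then $l_B(\bar\alpha)\triangleright B(\bar x)$.*

*Proof.* Part 1 is an induction on $H$. For bounded $\exists$, note that $y\in s$ implies $y\preceq s^\sharp$.

Parts 2 and 3 are proved simultaneously. The unbounded quantifiers of Definition 3.2 only involve elements of $M$. Bounded quantifiers are handled by $s^\sharp\in N_0$. The cases of atoms, $\wedge$ and $\vee$ are immediate.

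If $e\triangleright B\to A$ and $B^M$, then $l_B\triangleright B$. So $e\,l_B\triangleright A$, and therefore $A^M$. If $(A\to B)^M$ and $d\triangleright A$, then $A^M$. So $B^M$, and therefore $l_B\triangleright B$. ∎

**Lemma 3.4 (Soundness).** *If $\mathbf{CZF}_{\mathcal P}+\mathcal H$-Separation proves $A(\bar x)$, there is a pure term $t$ such that, for suitable $N$, $\bar x\preceq\bar\alpha\in N_0$ implies $t(\bar\alpha)\triangleright A(\bar x)$.*

*Proof. Logic.* Use induction on natural deduction derivations, with a bound variable for each free variable and a realizer variable for each assumption. The rules for $\wedge,\to,\bot$, $\forall$-introduction and $\vee$-introduction are treated as usual. For $\forall$-elimination and $\exists$-introduction at $s$, use $t\,s^\sharp$ and $\langle s^\sharp,t\rangle$. For $\exists$-elimination use $u(t_0,t_1)$, where $t_0$ bounds the eigenvariable. For $\vee$-elimination use the join of $u(t_0)$ and $v(t_1)$.

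*Basic axioms.* These are realized by Lemma 3.3(3).

*Separation.* Let $a\preceq\alpha$ and $H\in\mathcal H$. By bounded Separation,
$$b=\{y\in a\mid\exists e\in N\ \ e\triangleright H(y)\}$$
is a set, and $b\preceq\alpha$. Let $K$ be $\forall y(y\in b\leftrightarrow y\in a\wedge H(y))$. By Lemma 3.3(1), $l_K$ realizes $K$, with $\alpha$ as the bound for $b$. So $\langle\alpha,l_K\rangle$ realizes the axiom.

*Strong Collection.* Let $a\preceq\alpha$ and $e\triangleright\forall x\in a\,\exists y\,A$. Write $e\,\alpha\,\emptyset=\langle\gamma,d\rangle$. Every $x\in a$ satisfies $x\preceq\alpha$, so it has some $y\preceq\gamma$ with $d\triangleright A(x,y)$. Put
$$b=\{y\in V(\{\gamma\})\mid\exists x\in a\ \ d\triangleright A(x,y)\}.$$
Then $b\preceq\{\gamma\}$. The formula $\forall x\in a\,\exists y\in b\,A$ is realized by $\lambda\beta\lambda d'.\langle\gamma,\langle\emptyset,d\rangle\rangle$. The formula $\forall y\in b\,\exists x\in a\,A$ is realized by $\lambda\beta\lambda d'.\langle\alpha,\langle\emptyset,d\rangle\rangle$. These terms and $\{\gamma\}$ give the required realizer.

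*Set Induction.* Let $e$ realize the premise. Use $\mathsf R$ to define $g$ with
$$g\alpha=e\,\alpha\,h_\alpha,\qquad h_\alpha=\lambda\beta\lambda d.\bigsqcup_{\gamma\in\alpha}g\gamma .$$
We show by Set Induction on $\alpha\in N_0$ that $g\alpha\triangleright A(x)$ for all $x\preceq\alpha$. Each $y\in x$ satisfies $y\preceq\gamma$ for some $\gamma\in\alpha$, and $\gamma\in N_0$ by transitivity. Hence $g\gamma$ realizes $A(y)$, and so does the join. Thus $h_\alpha\triangleright\forall y\in x\,A(y)$, and the claim follows. ∎

### 3.3 Conservativity and the ordinal bound

*Proof of Theorem B.* Form $N$ from $\bar x$ and let $G(\bar x)=N_0$. Since $\bar x\preceq\bar x\in N_0$, Lemma 3.4 gives a realizer of $A(\bar x)$. Lemma 3.3(2) gives $A^M(\bar x)$, where $M=V(G(\bar x))$.

If $A$ is a sentence, Fact 1.3 puts $G$ in some $L_\alpha$ with $\alpha<\mathrm{BH}$. Then $M\subseteq V_\alpha$, and persistence gives $A^{V_\alpha}$. ∎

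**Remark 3.5.** Conservativity has no analogue over $\mathbf{IKP}$ or $\mathbf{IKP}(\mathcal E)$. Negative Separation yields the negative translation of full second-order comprehension, and hence proves the consistency of these two theories.

## 4 The case of $\Sigma$-Reflection

This section interprets a reflection theory $U$ over $T$ in $T^+$. A forcing condition is a set of $\Pi$-assumptions, and a bounded formula is forced when it follows from some relativization of these assumptions. Until §4.3 we argue in $T^+$.

### 4.1 Conditions and covers

Fix a derivation in $U$. Let $B_1,\dots,B_m$ list the $\Pi$-formulae occurring in it as subformulae. Write $\ulcorner B_i(\bar a)\urcorner$ for $\langle i,\bar a\rangle$. A *condition* is any set $p$. Define
$$p^z:\equiv\bigwedge_{i\le m}\forall\bar a\,\big(\ulcorner B_i(\bar a)\urcorner\in p\to B_i^z(\bar a)\big).$$
This is a bounded formula, since $\bar a$ can be bounded by an iterated union of $p$. It becomes stronger as $z$ grows. For a set $C$ of conditions, put
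$$p\lhd C:\equiv\forall z\,\exists z'\,(p^{z'}\to\exists q\in C\ q^z).$$

We repeatedly use the following step. If each member of a set has a bound $z$ for a property that is preserved under enlarging $z$, then Collection and Union give one bound for all members. We call this *collecting bounds*.

**Lemma 4.1 (Covers).**

1. *If some $q\in C$ is a subset of $p$, then $p\lhd C$.*
2. *If $p\lhd C$ and $p\subseteq p'$, then $p'\lhd\{p'\cup q\mid q\in C\}$.*
3. *If $p\lhd C$ and $q\lhd C'$ for all $q\in C$, then $p\lhd C'$.*
4. *If $p^{z_0}\to\varphi$, then $p\lhd\{q\in\{p\}\mid\varphi\}$.*

*Proof.* Let $z$ be given. In 1 take $z'=z$. In 2 enlarge the given $z'$ to include $z$. In 3 collect bounds to obtain $z_1$ with $\forall q\in C\,(q^{z_1}\to\exists r\in C'\,r^z)$, and apply $p\lhd C$ to $z_1$. In 4 take $z'=z\cup z_0$. ∎

**Definition 4.2.** The forcing relation $p\Vvdash A$ is given by
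$$\begin{aligned}
p\Vvdash A&:\equiv\exists z\,(p^z\to A)\quad\text{for atomic }A\text{ and for }\bot,\\
p\Vvdash A\wedge B&:\equiv p\Vvdash A\ \wedge\ p\Vvdash B,\\
p\Vvdash A\vee B&:\equiv\exists C\,\big(p\lhd C\wedge\forall q\in C\,(q\Vvdash A\vee q\Vvdash B)\big),\\
p\Vvdash A\to B&:\equiv\forall q\supseteq p\,(q\Vvdash A\to q\Vvdash B),\\
p\Vvdash\forall x\,A&:\equiv\forall x\ p\Vvdash A,\\
p\Vvdash\exists x\,A&:\equiv\exists C\,(p\lhd C\wedge\forall q\in C\,\exists x\ q\Vvdash A).
\end{aligned}$$

**Lemma 4.3.**

1. *If $p\lhd C$ and every $q\in C$ forces $A$, then $p$ forces $A$. In particular, forcing is preserved when the condition is enlarged.*
2. *Intuitionistic logic is sound for forcing.*
3. *$p\Vvdash\forall y\in s\,A$ iff $\forall y\in s\ p\Vvdash A$.*

*Proof.* 1. Use induction on $A$. For atoms, collect bounds and apply the cover. The cases $\wedge$ and $\forall$ are immediate.

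For $A\to B$, let $p'\supseteq p$ force $A$. Each $p'\cup q$ with $q\in C$ forces $A$, and hence $B$. By Lemma 4.1(2) and the induction hypothesis, $p'$ forces $B$.

For $\vee$ and $\exists$, use Strong Collection to gather witnessing covers for the $q\in C$. Their union covers $p$ by Lemma 4.1(1) and (3).

2. This is the usual induction on derivations. For $\vee$- and $\exists$-elimination, pass to the cover $\{p\cup q\mid q\in C\}$ and use part 1. For $\bot$-elimination, note that $p\Vvdash\bot$ gives $p\lhd\emptyset$.

3. A true atomic formula is forced, which gives one direction. Conversely, let $q\supseteq p$ force $y\in s$. By Lemma 4.1(4), $q\lhd\{r\in\{q\}\mid y\in s\}$. Every member of this cover forces $A(y)$, so $q$ does. ∎

**Lemma 4.4.** *For subformulae of the given derivation:*

1. *If $A\in\Sigma$ and $p\Vvdash A$, then $\exists z\,(p^z\to A^z)$.*
2. *If $B\in\Pi$, then $\{\ulcorner B\urcorner\}\Vvdash B$.*
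3. *If $\exists z\,(p^z\to\varphi)$, then $p\Vvdash\varphi$.*

*Proof.* We prove 1 and 2 by simultaneous induction. Both are clear for atoms. Note that $p^z\to A^z$ is preserved when $z$ is enlarged.

*Part 1.* For $\wedge$ take the union of two bounds. For bounded $\forall$ use Lemma 4.3(3) and collect bounds.

For $\vee$ and both kinds of $\exists$, take a witnessing cover $C$. By the induction hypothesis each $q\in C$ has a $z$ with $q^z\to A^z$. For an unbounded quantifier we enlarge $z$ to contain the witness. Collect these bounds into $z_0$, and choose $z'$ with $p^{z'}\to\exists q\in C\,q^{z_0}$. Then $z_0\cup z'$ works.

For $B\to A'$, the condition $p\cup\{\ulcorner B\urcorner\}$ forces $B$ by part 2, so it forces $A'$. Hence $p^z\wedge B^z\to A'^z$ for some $z$, as required.

*Part 2.* Let $p=\{\ulcorner B\urcorner\}$. We apply Lemma 4.3 and the induction hypothesis to the following covers.

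- If $B$ is $B'\wedge B''$, then $p\lhd\{\{\ulcorner B'\urcorner\}\}$ and $p\lhd\{\{\ulcorner B''\urcorner\}\}$.
- If $B$ is $B'\vee B''$, then $p\lhd\{\{\ulcorner B'\urcorner\},\{\ulcorner B''\urcorner\}\}$.
- If $B$ is $\exists y\in s\,B'$, then $p\lhd\{\{\ulcorner B'(y)\urcorner\}\mid y\in s\}$.
- If $B$ is $\forall y\,B'$ or $\forall y\in s\,B'$, then $p\lhd\{\{\ulcorner B'(y)\urcorner\}\}$ for each relevant $y$. Here take $z'=z\cup\{y\}$.
- If $B$ is $A\to B'$ and $q\supseteq p$ forces $A$, then $q\lhd\{\{\ulcorner B'\urcorner\}\}$. Indeed, part 1 gives $z_0$ with $q^{z_0}\to A^{z_0}$. For $z'=z\cup z_0$, the formula $q^{z'}$ implies $A^{z'}$ and $A^{z'}\to B'^{z'}$, hence $B'^z$.

*Part 3.* If $\varphi$ is true, then $p\lhd\{\{\ulcorner\varphi\urcorner\}\}$, so $p\Vvdash\varphi$ by part 2. The general case follows from Lemmas 4.1(4) and 4.3(1). ∎

### 4.2 A conservativity result

**Lemma 4.5 (Axioms).** *Every condition forces the axioms used in the derivation.*

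*Proof. Basic axioms and bounded Separation.* Use Lemma 4.4(3), with the actual separated set as witness.

*$\Sigma$-Reflection.* If $p\Vvdash A$, Lemma 4.4(1) gives $z$ with $p^z\to A^z$. By Lemma 4.4(3), $p\Vvdash A^z$. Hence $p\Vvdash\exists z\,A^z$.

*Set Induction.* If $p$ forces the premise, then $\forall x\ p\Vvdash A(x)$ by Set Induction and Lemma 4.3(3).

*Collection.* Suppose $p\Vvdash\forall x\in a\,\exists y\,A$. For each $x\in a$ take a witnessing cover and collect witnesses $y$ for its members. Collecting again over $a$ gives $b$ such that $p\Vvdash\exists y\in b\,A(x,y)$ for all $x\in a$. Apply Lemma 4.3(3).

*Strong Collection, when Powerset is available.* Under the same assumption, Strong Collection gives a set $Q$ of triples $\langle x,q,y\rangle$ with $x\in a$ and $q\Vvdash A(x,y)$, such that
$$p\lhd C_x:=\{q\mid\exists y\ \langle x,q,y\rangle\in Q\}\qquad\text{for all }x\in a.$$
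Call $R\subseteq Q$ *total* if every $x\in a$ is the first component of a member of $R$. Let $q_R$ be the union of the second components of $R$, and let $b_R$ be the set of its third components. For total $R$, Lemma 4.3 shows that $q_R$ forces
$$\forall x\in a\,\exists y\in b_R\,A\ \wedge\ \forall y\in b_R\,\exists x\in a\,A .$$

By Powerset these $q_R$ form a set, and it remains to show that this set covers $p$. Given $z$, collect bounds to obtain $z'$ with $p^{z'}\to\forall x\in a\,\exists q\in C_x\ q^z$. If $p^{z'}$ holds, then $R=\{\langle x,q,y\rangle\in Q\mid q^z\}$ is total and $q_R^z$ holds. ∎

*Proof of Theorem A.* By Lemmas 4.3 and 4.5, $T^+$ proves $\emptyset\Vvdash A(\bar x)$. Since $\emptyset^z$ is true, Lemma 4.4(1) gives $T^+\vdash\exists z\,A^z(\bar x)$. Now apply Corollary 2.12. ∎

### 4.3 Forcing with truth

To obtain witnesses for arbitrary formulae, we repeat the construction in $T^\Box_U$. There, bounded facts may be moved under $\Box$, and $\forall y\in s\,\Box A$ implies $\Box\forall y\in s\,A$.

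For $B\in\Pi$ define $B^\circ$ as follows. Atoms and $\bot$ are unchanged. The operation commutes with $\wedge$, $\vee$, $\forall$ and the bounded quantifiers. Finally,
$$(A\to B)^\circ:\equiv\Box(A\to B)\wedge(\exists z\,A^z\to B^\circ).$$
Induction on formulae gives
$$B^\circ\to\Box B,\qquad B^\circ\to B^z,\qquad\varphi\leftrightarrow\varphi^\circ .$$
Define $p^V$ and $p^\circ$ like $p^z$, with $B_i$ and $B_i^\circ$ in place of $B_i^z$. Then $p^\circ\to\Box p^V$ and $p^\circ\to p^z$. Also $U$ proves $p^V\to p^z$.

We make two changes to the definitions.

- A cover $p\lhd C$ must also satisfy $\Box(p^V\to\exists q\in C\,q^V)$ and $p^\circ\to\exists q\in C\,q^\circ$.
- The clause for $p\Vvdash A\to B$ acquires the conjunct $\Box(p^V\to(A\to B))$.

**Lemma 4.6.** *With these changes, $T^\Box_U$ proves*
$$(p\Vvdash A)\to\Box(p^V\to A),\tag{$*$}$$
*and Lemmas 4.1 and 4.3–4.5 remain valid.*

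*Proof.* We prove $(*)$ by induction on $A$. For atoms, move the bounded formula $p^z\to A$ under $\Box$. For $\vee$ and $\exists$, the induction hypothesis gives $\Box\forall q\in C\,(q^V\to A)$, which we combine with the new condition on covers. Implication is built in, and $\wedge,\forall$ follow from the $\Box$-axioms.

It remains to check the new requirements wherever a cover was produced or an implication was shown to be forced.

*Covers.* The new parts of Lemma 4.1(1)–(3) follow by logic and the $\Box$-axioms. For part 4, use that $p^\circ$ implies $p^{z_0}$, and that $p^V$ does so under $\Box$.

The first four kinds of cover in Lemma 4.4(2) satisfy the new requirements because $\circ$ commutes with the operations concerned. In the fifth, $q^\circ$ implies $A^{z_0}$ and $(A\to B')^\circ$, hence $B'^\circ$. Also $(*)$ gives $\Box(q^V\to A)$, hence $\Box(q^V\to B')$. The cover in Lemma 4.4(3) is justified by $\varphi\to\varphi^\circ\wedge\Box\varphi$.

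For the cover by the $q_R$, suppose that each $x\in a$ has a triple in $Q$ satisfying $q^\circ$, respectively $q^V$. Strong Collection gathers such triples into a total $R$. This scheme is available in $T^\Box_U$, and in this case also in $U$, that is, under $\Box$.

*Implications.* In Lemma 4.3(1) the new conjunct passes from a cover to $p$ as in the proof of $(*)$. For $\to$-introduction it follows from $(*)$ for the open assumptions, since the derivation is in $U$. For the outer implication of an axiom it holds because $U$ proves the axiom. In Lemma 4.3(3) it follows from $y\in s\to\Box(p^V\to A(y))$ by the $\Box$-axioms. In Lemma 4.4(2) it is trivial, since $p^V$ contains the implication in question. ∎

*Proof of Theorem C for reflection theories.* Suppose $U\vdash\exists y\,A(\bar x,y)$. By Lemma 4.6, $T^\Box_U$ proves $\emptyset\Vvdash\exists y\,A$. Since $\emptyset^\circ$ holds, some member $q$ of the witnessing cover satisfies $q^\circ$. For some $y$ it forces $A(\bar x,y)$.

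Then $\Box q^V$ holds, and $\Box(q^V\to A(\bar x,y))$ holds by $(*)$. Hence $T^\Box_U\vdash\exists y\,\Box A(\bar x,y)$. Theorem 2.11 supplies $F$. Only bounded formulae occur in its constants $\chi_H$, so it is a provably total function of $T$. Part 2 follows from Lemma 2.13 and Fact 1.3 as before. ∎

## 5 The case of $\Sigma_1$-Separation

This section proves the three parts of Theorem D. Write $1=\{\emptyset\}$.

### 5.1 Failure of definable witnesses

Let $\theta(a,y)$ be the $\Delta_0$-formula
$$\forall p,q\in y\,(p=q\vee\neg\,p=q)\ \wedge\ \forall x\in a\,\exists p\in y\,(p\text{ is an ordered pair with second component }x).$$
By $\Sigma_1$-Separation, $\{w\in1\mid\exists y\,\theta(a,y)\}$ is a set. Bounded Collection over this set proves
$$\exists z\,\big(\exists y\,\theta(a,y)\to\exists y\in z\ \theta(a,y)\big).$$
So Theorem D(1) follows from the next lemma, on substituting $\mathcal P(1)$ for $a$.

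**Lemma 5.1.** *There is no formula $\delta(z)$ such that $\mathbf{IZF}$ proves both $\exists!z\,\delta(z)$ and*
$$\delta(z)\wedge\exists y\,\theta(\mathcal P(1),y)\to\exists y\in z\ \theta(\mathcal P(1),y).$$

*Proof.* Suppose there is one, and let $z_0$ be the set it defines in the classical universe $V$. Choose an infinite cardinal $\kappa$ larger than the cardinality of every member of $z_0$.

Let $\mathbb A$ be the power set algebra of $\kappa$ with a new top element $\top$ added. This is a complete Heyting algebra, so the Heyting-valued universe $V^{\mathbb A}$ satisfies $\mathbf{IZF}$ [Gr]. A join in $\mathbb A$ equals $\top$ only if one of its members does. Thus a disjunction of value $\top$ has a disjunct of value $\top$, and an existential statement of value $\top$ has such an instance.

Define $h:\mathbb A\to2$ by $h(u)=1$ iff $u=\top$ or $0\in u\subseteq\kappa$. This map preserves all joins, all meets and implication. It therefore induces a surjection $\pi:V^{\mathbb A}\to V$ such that $A(\pi\dot x)$ holds iff $h(\|A(\dot x)\|)=1$.

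For $u\in\mathbb A$, let $o_u$ name the subset of $1$ which contains $\emptyset$ with value $u$. These names exhaust $\mathcal P(1)$, and $\|o_u=o_v\|=\top$ only if $u=v$. Canonical names have decidable equality. So the name for $\{\langle\check u,o_u\rangle\mid u\in\mathbb A\}$ satisfies $\theta(\mathcal P(1),\cdot)$ with value $\top$.

Consequently there are names $\dot z,\dot y$ for which $\delta(\dot z)$, $\dot y\in\dot z$ and $\theta(\mathcal P(1),\dot y)$ all have value $\top$. For each $u$, choose $\dot p_u$ which, with value $\top$, is a pair in $\dot y$ with second component $o_u$.

If $u\ne v$, then $\|\dot p_u=\dot p_v\|\ne\top$. Equality on $\dot y$ is decidable, so $\|\neg\,\dot p_u=\dot p_v\|=\top$. The sets $\pi\dot p_u$ are therefore distinct members of $\pi\dot y$, and there are at least $\kappa$ of them. But $\pi\dot y\in\pi\dot z=z_0$, contradicting the choice of $\kappa$. ∎

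### 5.2 Failure of the ordinal bound

*Proof of Theorem D(2).* Call $r\subseteq\omega\times\omega$ *well-founded* if every $r$-progressive subset of $\omega$ equals $\omega$. This is a bounded formula. An *attempt* for $r$ is a function $f$ on an $r$-downward closed subset of $\omega$ with $f(n)=\{f(m)\mid m\,r\,n\}$ throughout its domain.

Let $r$ be well-founded. By $r$-induction on a bounded formula, any two attempts agree on their common domain. By $\Sigma_1$-Separation, the numbers in the domain of some attempt form a set $X$.

This set is progressive. If all predecessors of $n$ lie in $X$, collect attempts for them, take their union and extend it to $n$. Hence $X=\omega$, and collecting once more gives an attempt with domain $\omega$.

Collection over the set of well-founded $r$ now proves the $\Sigma$-sentence stating that some set $z$ contains a total attempt for each such $r$. Every infinite countable ordinal is the range of one of these attempts. So any such $z$ has rank at least $\omega_1$. ∎

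### 5.3 Combining the two extensions

*Proof of Theorem D(3).* Consider the formula
$$H:\equiv\forall p\in\mathcal P(1)\,\big(\forall y\,(\varphi(y)\to\emptyset\in p)\to\emptyset\in p\big).$$
It belongs to both $\mathcal H$ and $\Sigma$, and it follows from $\exists y\,\varphi$. Conversely, if $H$ holds, $\Sigma$-Reflection gives $z$ with $H^z$. Taking $p=\{w\in1\mid\exists y\in z\,\varphi\}$ yields $\exists y\in z\,\varphi$. Thus $\exists y\,\varphi$ is equivalent to $H$, and $\Sigma_1$-Separation follows.

It remains to derive $\Sigma$-Reflection in $\mathbf{IZF}$. By simultaneous induction we prove $\exists z\,(A\to A^z)$ for $A\in\Sigma$ and $\exists z\,(B^z\to B)$ for $B\in\Pi$. Both matrices are preserved when $z$ is enlarged. For the connectives take the union of two bounds, and for bounded quantifiers collect bounds.

For an unbounded quantifier with matrix $D(y)$, use Separation and Powerset to form the set of all truth values $\{w\in1\mid D(y)\}$. By Collection there is a set $b$ such that each of these values is attained by some $y\in b$. The quantifier can therefore be restricted to $b$. Take $z\supseteq b$ large enough to work for all $D(y)$ with $y\in b$. ∎

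**Remark 5.2.** Powerset was used to force Strong Collection in Lemma 4.5. We do not know whether Theorems A and C hold for $\mathbf{CZF}^-+\Sigma$-Reflection and $\mathbf{CZF}_{\mathcal E}+\Sigma$-Reflection. The question of [CR, Remark 4.30] does not involve Strong Collection and is settled by Theorem A.
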